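\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bz}{\bar z}
\numberwithin{equation}{section}

\begin{document}
\title{Localised D$(-1)$/D7 solutions of Euclidean IIB supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``AdS$_1\times S^1$''$\times\mathbb T^8$ vacuum, and the D$(-1)$/D7 solutions constructed since, smear the instantons over the D7 worldvolume and need five-form flux. We remove both restrictions. All backgrounds without three-forms that locally preserve the eight D$(-1)$/D7 supercharges follow from one equation of dispersionless KP type. This equation confines localised instanton charge to critical points of the axio-dilaton, and the AdS$_1$ vacuum has none. F-theory on a generic K3 has eighteen. We prove that, for a large enough base, any finite collection of instanton stacks can be placed at these points with full backreaction. The solutions are localised in all ten directions and have integer charges, no five-form flux and eight global Killing spinors. They extend up to the 7-branes and into the strongly coupled instanton cores, where small balls are excised. A near-core solution is given in closed form.
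\end{abstract}

\section{Motivation: the smearing problem}

Aguilar-Gutierrez, Parmentier and Van Riet \cite{APV} found a Euclidean IIB solution on $\mathbb R\times S^1\times\mathbb T^8$ with imaginary self-dual $F_1$ and $F_5$. They proposed it as the near-horizon limit of a D$(-1)$/D7 system, dual to the matrix model of \cite{Billo}. Its D3 charges are imaginary, and obtaining global Killing spinors at weak coupling required a modified gravitino variation. A localised brane solution was left as an open problem.

Two later papers improved on this. Reymond, Trigiante and Van Riet \cite{RTV} gave supersymmetric solutions with real charges that depend on one coordinate. Cheng, Parmentier and Van Riet \cite{CPV} classified the local solutions of an Ansatz that depends on both directions transverse to the D7 branes. These include a cylindrical throat attached to flat space, at the price of an excess-angle defect whose source is not identified. All these solutions are invariant along $\mathbb T^8$, so the instantons remain smeared in eight directions. All the candidate bound states also need D3 flux.

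In this paper we obtain three results.
\begin{enumerate}
\item Without assuming any isometry, we reduce the backgrounds with eight D$(-1)$/D7 supercharges and no three-forms to a single scalar equation.
\item We derive from it an exact obstruction to localising the instantons, a Euclidean form of the Hanany--Witten effect \cite{HW}. It applies to the vacuum of \cite{APV}.
\item Where the obstruction vanishes, we construct solutions of the full non-linear equations on $S^2\times\mathbb R^8$, with 24 seven-branes and unsmeared instantons. This is the main result. To our knowledge these are the first D$(-1)$/D7 solutions without smearing.
\end{enumerate}
Our solutions describe unmagnetised 7-branes with the instantons in equilibrium between them, and they have no AdS$_1$ throat. They avoid D3 flux because the metric is allowed to be complex, although it stays uniformly close to a Riemannian one.

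The scalar equation has known relatives. One reduction of it is Imamura's equation for the D0/F1/D8 system \cite{Imamura}. The link between weighted parallel vectors or spinors and the dispersionless Kadomtsev--Petviashvili (dKP) equation is known from Einstein--Weyl geometry \cite{EW}. Our closed-form solution adapts the paraboloidal dKP waves of Manakov and Santini \cite{MS}.

Section \ref{sec:sugra} fixes conventions. Section \ref{sec:branes} gives the general local solution and the obstruction. The localised solutions are built in section \ref{sec:loc} and compared with the matrix model in section \ref{sec:matrix}. The two longer proofs are in the appendices.

\section{Euclidean supergravity with complex fields}\label{sec:sugra}

We work in Einstein frame, set the three-forms to zero and let all other fields be complex. The combinations $\tau=\chi+\ii\ee^{-\phi}$ and $\tilde\tau=\chi-\ii\ee^{-\phi}$ are then independent. Define
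\begin{equation}
h=\ee^{\phi},\qquad t=\tfrac{\ii}{2}\tilde\tau,\qquad \sigma=-\tfrac{\ii}{2}\tau,\qquad\text{so that}\quad h^{-1}=\sigma+t .
\end{equation}
The five-form is closed and imaginary self-dual. The other equations of motion are
\begin{align}
&R_{MN}=-2\,\partial_{(M}h\,\partial_{N)}t-2h^2\partial_Mt\,\partial_Nt+\tfrac1{4\cdot4!}F_{MPQRS}F_N{}^{PQRS},\label{einstein}\\
&\Box t=2h(\partial t)^2,\qquad \Box\sigma=2h(\partial\sigma)^2 .
\end{align}
When $(\partial t)^2=\Box t=0$, the scalar equations reduce to conservation of the instanton current,
\begin{equation}\label{current}
\nabla_MJ^M=0,\qquad J=\ii\,\ee^{2\phi}\dd\chi=\dd h+2h^2\dd t .
\end{equation}

We use the unmodified string-frame supersymmetry conditions, as in \cite{CPV} (option I of \cite{APV}):
\begin{equation}
(\slashed\partial\phi-\ii\ee^\phi\slashed F_1)\epsilon=0,\qquad D_M\epsilon+\tfrac{\ii}{8}\ee^\phi\big(\slashed F_1+\tfrac12\slashed F_5\big)\Gamma_M\epsilon=0 .
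\end{equation}
To pass to Einstein frame, substitute $D_M=\nabla_M+\frac18\Gamma_M{}^N\partial_N\phi$ and $\slashed F_1\Gamma_M=2\partial_M\chi-\Gamma_M\slashed F_1$, and use the first condition in the second. With $\epsilon=\ee^{-\phi/8}\eta$ one finds
\begin{equation}\label{kse}
\slashed\partial t\,\eta=0,\qquad \nabla_M\eta+\tfrac12h\,\partial_Mt\,\eta+\tfrac{\ii}{16}\slashed F_5\Gamma_M\eta=0 .
\end{equation}
The would-be complex conjugate of $\epsilon$ is an independent parameter, which we set to zero.

A D-instanton has constant $t$ and preserves all sixteen spinors $\eta$. If $\dd t\neq0$, a non-zero $\eta$ forces $\dd t$ to be null, and at most eight spinors survive. These are the supercharges that the instanton shares with a D7 brane.

\section{Euclidean brane solutions from one equation}\label{sec:branes}

Appendix \ref{app:class} proves the following. Every analytic solution with $\dd t\neq0$ and eight local solutions of \eqref{kse} has local complex coordinates $(u,v,x^i)$, $i=1,\dots,8$, in which $t=t(u)$ and
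\begin{equation}\label{fields}
\dd s^2=2\,\dd u\,(\dd v-Z\,\dd t)+\dd x^i\dd x^i,\qquad \ee^\phi=Z_v,\qquad F_5=\dd u\wedge\Theta .
\end{equation}
Subscripts on functions denote derivatives. The four-form $\Theta$ is self-dual in the $x^i$ directions, and its components depend only on $u$. The function $Z(u,v,x)$ obeys
\begin{equation}\label{master}
E[Z]\equiv\Delta Z+2Z_{uv}+2t'(ZZ_v)_v=\frac{|\Theta|^2}{4t'},
\end{equation}
where $\Delta=\partial_i\partial_i$ and $|\Theta|^2=\frac1{4!}\Theta_{ijkl}\Theta_{ijkl}$. For constant $t'$ and $\Theta=0$ this is the dKP equation in ten variables.

Conversely, \eqref{fields} and \eqref{master} imply all the field equations and give eight local Killing spinors. The converse does not need $Z$ to be analytic. It holds on any real manifold on which $u,v,x^i$ are smooth complex functions with independent differentials.

The fields depend on $Z$ only through
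\begin{equation}
H\equiv g_{uu}=-2t'Z\qquad\text{and}\qquad h=Z_v .
\end{equation}
At a zero of $t'$, therefore, $Z$ can have a pole with $v$-independent residue while all fields stay smooth. Such poles will carry the instanton charge.

\subsubsection*{D$(-1)$ brane}
For constant $t$ and $\Theta=0$ the metric is flat, and $E[Z]=0$ makes $h$ harmonic. The instanton of \cite{GGP} is
\begin{equation}\label{inst}
Z=-\frac{Q}{6uS^3},\qquad h=\frac{Q}{S^4},\qquad S=2uv+|x|^2 .
\end{equation}
Adding $g_sv$ to $Z$ restores the asymptotic coupling. Note the pole at $u=0$.

\subsubsection*{D7 brane}
Let $\tau_0(z)=2\ii\sigma_0(z)$ be holomorphic and put $N=\mathrm{Im}\,\tau_0$. Take
\begin{equation}\label{d7}
u=\bz,\qquad t=\overline{\sigma_0(z)},\qquad Z=z,\qquad v=v_0\equiv tz+\int^z\!\sigma_0\,\dd z .
\end{equation}
Then $\dd v-Z\dd t=N\dd z$ and $h=1/N$. This is the 7-brane solution $\dd s^2=2N|\dd z|^2+\dd x^i\dd x^i$ of \cite{GSVY}.

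\subsubsection*{The AdS$_1$ vacuum}
Take $Z=g_sv$ and $\Theta=2g_st'(\dd x^{1234}+\dd x^{5678})$, which solve \eqref{master}. With $\dd U=\ee^{g_st}\dd u$ and $V=\ee^{-g_st}v$ the metric is $2\dd U\dd V+\dd x^i\dd x^i$, and $F_1=-2\ii\,\dd t$. On the slice $V=\bar U$, a linear function $t(U)$ gives the vacuum of \cite{APV}. A general $t(U)$ gives the solutions of \cite{CPV} with constant dilaton and torus size.

\subsubsection*{No localised instantons away from critical points}
The metric \eqref{fields} has constant determinant, with $g^{uv}=1$ and $g^{vv}=2t'Z$. Hence $J^u=h_v$, $J^i=h_i$ and $J^v=h_u+2t'(ZZ_v)_v$. Put $\hat Z=Z-|\Theta|^2|x|^2/(64t')$. By \eqref{master} the current is \emph{linear} in $\hat Z$:
\begin{equation}\label{Jlin}
(J^u,J^v,J^i)=\big(\hat Z_{vv},\,-\Delta\hat Z-\hat Z_{uv},\,\hat Z_{vi}\big).
\end{equation}
Equivalently,
\begin{equation}\label{JA}
J^M=\nabla_NA^{MN},\qquad A^{MN}=\nabla^M\hat Z\,\nabla^Nu-\nabla^N\hat Z\,\nabla^Mu .
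\end{equation}
Since $A^{MN}\partial_Nu=-h\nabla^Mu$, any function $W(u)$ satisfies $\nabla_N(WA^{MN})=WJ^M-h\nabla^MW$.

Let $\Sigma$ be a closed nine-surface near which the solution has the form \eqref{fields}, with single-valued coordinates and smooth $H$, $h$ and $\Theta$. For $W=f(u)t'(u)$ with $f$ holomorphic, $W\hat Z$ is smooth, and so is $WA^{MN}$. Stokes' theorem gives
\begin{equation}\label{sumrule}
\oint_\Sigma\star\,(WJ-h\,\dd W)=0\qquad\text{for all }W=f(u)\,t'(u).
\end{equation}
If $t'$ has no zero on $\Sigma$ we may take $W=1$. Thus \emph{$\Sigma$ encloses no instanton charge unless it meets a locus $t'(u)=0$.} Nothing was assumed about the interior of $\Sigma$.

The vacuum of \cite{APV} has $t'\neq0$ everywhere. No deformation within the class \eqref{fields} that keeps $t'\neq0$ can contain an isolated instanton. The same holds near a single D7 stack, where $t\propto\log u$. One has to look instead between separated stacks.

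\section{Localised D$(-1)$/D7 solutions}\label{sec:loc}

From now on $F_5=0$.

\subsection{An exact solution at a critical point}\label{sec:core}

Let $t=t_0+\frac12\mu u^2$. For $Z=Z(u,S)$, with $S$ as in \eqref{inst},
\begin{equation}\label{reduced}
E[Z]=4\,\partial_S\big[4Z+SZ_S+uZ_u+2\mu u^3ZZ_S\big].
\end{equation}
Define $w(u,S)$ by $w+cw^{-3}=S$ with $c=\mu Qu^2/6$, and take $Z=-Q/(6uw^3)$. Then
\[
w_S=(1-3cw^{-4})^{-1},\qquad uw_u=-2cw^{-3}w_S,\qquad 2\mu u^3Z=-2cw^{-3}.
\]
The bracket in \eqref{reduced} becomes $3Z\,[1-w_S(S-4cw^{-3})/w]$, which vanishes. We obtain the exact solution
\begin{equation}\label{exact}
\begin{gathered}
\dd s^2=2\,\dd u\,\dd v+\dd x^i\dd x^i+\frac{\mu Q}{3w^3}\,\dd u^2,\qquad \ee^\phi=\frac{Q}{w^4-\frac12\mu Qu^2},\\
\chi=\ii\big(\ee^{-\phi}-2t_0-\mu u^2\big),\qquad w+\frac{\mu Qu^2}{6w^3}=2uv+|x|^2 .
\end{gathered}
\end{equation}

On the slice $v=\bar u$, $S=R^2$ is the squared distance from the origin. The root with $w/S\to1$ is analytic for $|c/S^4|<27/256$. Since $|u|^2\le R^2/2$, the solution is smooth for $R^6>\frac{64}{81}|\mu|Q$. For small $Q$ its branch points lie far inside the radius $Q^{1/8}$ at which the coupling becomes strong.

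This is a near-horizon instanton in the field of distant 7-branes. It does not contain the 7-branes themselves, which we include next.

\subsection{The global solution}\label{sec:global}

Take an elliptic K3 surface with a section and with $n$ singular fibres of types $I_{n_j}$, so that $\sum_jn_j=24$. It defines a solution \eqref{d7} on $S^2\times\mathbb R^8$ \cite{GSVY,F}, where $\dd z$ is a fibre period of the holomorphic two-form. Charts are related by
\begin{equation}\label{trans}
\tau_0\to\frac{a\tau_0+b}{c\tau_0+d},\qquad \dd z\to\lambda\,\dd z,\qquad N\to\frac{N}{|\lambda|^{2}},\qquad\lambda=c\tau_0+d .
\end{equation}
Near the $j$th singular fibre we use the frame in which it is a D7 stack. There $z$ is a good coordinate and $\tau_0=\frac{n_j}{2\pi\ii}\log z+\text{holomorphic}$.

By \eqref{trans}, $\dd\tau_0\,\dd z^2$ is a global cubic differential on $S^2$. It has degree $-6$ and $n$ simple poles, so it has $n-6$ zeros counted with multiplicity. A generic K3 thus has \emph{eighteen} critical points.

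\subsubsection*{Ansatz}
Choose finitely many distinct points $(z_A,x_A)$ with each $z_A$ critical. Several of them may share a critical point. Fix a duality frame near each critical point, and centre the coordinates there so that $z=v_0=0$. Define
\[
S_A=2\bz v_0+|x-x_A|^2,\qquad R_A^2=2N(0)|z|^2+|x-x_A|^2 .
\]
Then $S_A=R_A^2+O(|z|^4)$. Following \eqref{inst}, set
\begin{equation}
Y=-\sum_A\beta_A\,\frac{Q_A}{6\bz S_A^3}.
\end{equation}
Here $\beta_A$ is a smooth cutoff on $S^2$, equal to one near $z_A$. Its support is so small that $S_A/R_A^2$ is close to one on it. Both $\kappa\equiv t'Y$ and $Y_z$ are smooth away from the points $(z_A,x_A)$. This is where we use $t'(0)=0$.

Let $\vartheta$ be a cutoff on $S^2$ that equals one near the 7-branes. It is supported in small discs around them, disjoint from the supports of the $\beta_A$. We keep $u$ and $t$ as in \eqref{d7} and take
\begin{equation}\label{ansatz}
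Z=z+Y+y,\qquad y=-(1-\vartheta)\frac{\psi}{N},\qquad v=v_0+\vartheta\psi .
\end{equation}
The unknown $\psi\,\dd z$ is a $(1,0)$-form on $S^2$ that depends on $x$. We perturb $v$ near the 7-branes because a perturbation of $Z$ would be multiplied in the metric by the pole of $t'$.

The fields \eqref{fields} are globally defined. We arrange that each cutoff is supported in one chart only, so that $Y=\vartheta=0$ on overlaps. There the metric perturbation is
\[
2\,\frac{(\psi\,\dd z)(\dd t\,\dd\bz^2)}{N\dd z\,\dd\bz},
\]
which is invariant under \eqref{trans}. The dilaton perturbation $y_z/N$ is multiplied by $\bar\lambda^2$. This agrees with the $SL(2,\mathbb Z)$ law $h\to\bar\lambda^2h+2\ii c\bar\lambda$.

\subsubsection*{The equation for $\psi$}
The expression $E[Z]$ is a divergence. Changing variables from $v$ to $z$ at fixed $(u,x)$ gives $h=Z_z/v_z$ and
\begin{equation}\label{divform}
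\begin{aligned}
v_zE&=\partial_i(v_zZ_i-Z_zv_i)-\partial_zP,\\
P&=h\,(2v_{\bz}-2t'Z-v_iv_i)-2Z_{\bz}+v_iZ_i .
\end{aligned}
\end{equation}
First set $Y=0$ and call the resulting function $P[\psi]$. Using $N_{\bz}=t'$,
\[
v_zZ_i-Z_zv_i=-\psi_i+G_i,\qquad P[\psi]=2\psi_{\bz}/N+O(\psi^2).
\]
The quadratic term $G_i=(\vartheta\psi)_zy_i-y_z\vartheta\psi_i$ is supported in the annuli where $\vartheta$ varies. In the other two regions
\begin{equation}\label{Pcases}
P[\psi]=\frac{2\psi_{\bz}-\psi_i\psi_i}{N+\psi_z}\quad(\vartheta=1),\qquad
P[\psi]=\frac{2\psi_{\bz}-2t'yy_z}{N}\quad(\vartheta=0).
\end{equation}
The second expression is invariant under \eqref{trans}, so $P[\psi]$ is a function on $S^2\times\mathbb R^8$.

Now restore $Y$. On its support
\[
P=-2(Y+y)_{\bz}-\frac{2t'}{N}(Y+y)(1+Y_z+y_z).
\]
Define
\[
s=N(\Delta+2\partial_u\partial_v)Y=N\Delta Y+2\partial_z\big(Y_{\bz}-t'zY_z/N\big).
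\]
Because \eqref{inst} is annihilated by $\Delta+2\partial_u\partial_v$, the source $s$ is smooth and is supported where the $\beta_A$ vary. Collecting terms,
\begin{equation}\label{Epsi}
\begin{gathered}
v_zE=s+\partial_iG_i-\Delta\psi-\partial_z\Big(P[\psi]-\frac{\mathcal F_0+\mathcal F_1}{N}\Big),\\
\mathcal F_0=2\,(\kappa+t'zY_z+\kappa Y_z),\qquad \mathcal F_1=2\,(\kappa y_z+t'Y_z\,y).
\end{gathered}
\end{equation}
No pole at $\bz=0$ remains.

Let $\zeta$ be a cutoff at scale $\rho$ that vanishes for $R_A\le\rho/2$ and equals one outside the balls $R_A\le\rho$. Let $\vartheta_1$ be a cutoff that equals one near the 7-branes and is supported where $\vartheta=1$. We consider, on all of $S^2\times\mathbb R^8$, the following system for $\psi$ and a function $p$:
\begin{equation}\label{system}
\begin{gathered}
\Delta\psi+\partial_zp=\partial_iG_i+s,\qquad 2\psi_{\bz}-Np=\mathcal F,\\
\mathcal F=\zeta(\mathcal F_0+\mathcal F_1)+\vartheta_1(p\psi_z+\psi_i\psi_i)+(1-\vartheta_1)\big(2\psi_{\bz}-NP[\psi]\big).
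\end{gathered}
\end{equation}
Where $\vartheta_1=0$, the second equation says $p=P[\psi]-\zeta(\mathcal F_0+\mathcal F_1)/N$. Where $\vartheta=1$, it says $(N+\vartheta_1\psi_z)(p-P[\psi])=0$, by \eqref{Pcases}. A solution of \eqref{system} with small $\psi_z$ therefore gives $E[Z]=0$ outside the balls.

Appendix \ref{app:exist} solves \eqref{system} by a convergent iteration. The linear part is invertible because $S^2$ has no holomorphic one-forms. The outcome is as follows.

\paragraph{Main result.}
\emph{Fix the K3 background and the points $(z_A,x_A)$. There are constants $C,Q_*>0$ with the following property. Let $0<Q_A\le Q\le Q_*$ and $\rho=CQ^{2/15}$. Then there is a $\psi$ for which \eqref{fields} and \eqref{ansatz} give a smooth solution of Euclidean IIB supergravity, with $F_5=0$, on $S^2\times\mathbb R^8$ minus the 7-branes and the balls $R_A\le\rho$. Moreover:}
\begin{itemize}
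\item \emph{Near the $A$th stack, $\ee^\phi=N^{-1}+Q_AR_A^{-8}+O(Q^{1/15})$.}
\item \emph{Near each 7-brane, $\tilde\tau=\bar\tau_0$ and $\tau=\tau_0+2\ii\psi_z$, with $\psi_z$ bounded and single-valued.}
\item \emph{In a background orthonormal frame the metric perturbation is $O(Q^{1/15})$, uniformly up to the 7-branes.}
\item \emph{The fields tend to the background as $|x|\to\infty$.}
\end{itemize}

The third property makes the metric allowable in the sense of \cite{KSW}, since that condition is open and holds for Riemannian metrics. At fixed ratios $Q_A/Q$, the coupling on the excised spheres grows like $Q^{-1/15}$ as $Q\to0$. The balls then lie inside the strongly coupled region, where supergravity does not apply even to the flat-space instanton.

\subsection{Flux quantisation}

Consider a small sphere around the $A$th stack, outside the excised ball. The current \eqref{Jlin} is linear in $Z$. The smooth part $z+y$ contributes no flux, by \eqref{JA}. For $Y$ we have $\Delta Y=-2Y_{uv}$, so its current is the gradient of $Y_v=\sum_BQ_BS_B^{-4}$ in the flat metric $2\dd u\dd v+\dd x^i\dd x^i$. The sum runs over the stacks at the same critical point. This flat metric has the same volume form as \eqref{fields}. The sphere can be deformed into the real slice $v=N(0)\bar u$ without meeting any $S_B=0$. The flux is therefore exactly that of the flat instanton:
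\begin{equation}
-\oint\star J=8\,\mathrm{Vol}(S^9)\,Q_A=\tfrac{2\pi^5}{3}\,Q_A .
\end{equation}

For $k_A$ instantons the flux equals $k_A\ell^8$, with $\ell=2\pi\sqrt{\alpha'}$. A constant rescaling of the metric by $L^2$ preserves the field equations and multiplies the flux by $L^8$. Quantisation thus reads
\begin{equation}
Q_A=\frac{3k_A}{2\pi^5}\Big(\frac{\ell}{L}\Big)^8 .
\end{equation}
Any positive integers $k_A$ are realised once $L$ is large enough. In contrast with \cite{APV,RTV,CPV}, no bilinear relation among the charges is needed.

The monodromies of $\tau$ and $\tilde\tau$ are unchanged, so the 7-brane charges are still the $n_j$. It remains to check that no instanton charge is smeared on the 7-branes. Near them $Z=z$, so $A^{MN}$ is single-valued. Its only independent components are given by
\[
v_zA^{\bz z}=1/v_z,\qquad v_zA^{iz}=-\psi_i/v_z,\qquad \sqrt g\propto v_z=N+\psi_z .
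\]
Thus $\star A$ has bounded components. Integrate the flux of $J$ through the tube $|z|=\varepsilon$ against a test function of $x$. By \eqref{JA} and Stokes' theorem the result is $O(\varepsilon)$, so the charge density on the brane vanishes.

\subsection{Supersymmetry}

By Appendix \ref{app:class}, the Killing spinors $\eta$ are constant in the frame $(\dd\bz,\ \dd v-Z\dd t,\ \dd x^i)$ and obey $\Gamma^{\bz}\eta=0$. On overlaps the first two frame elements are multiplied by $\bar\lambda$ and $\bar\lambda^{-1}$. Under the same transformation $h\,\dd t\to h\,\dd t-\dd\log\bar\lambda$, so by \eqref{kse} the duality acts on $\eta$ as $\bar\lambda^{1/2}$.

Neither rule involves $\psi$ or $Y$. The spinors therefore patch exactly as in the F-theory background, where they are globally defined \cite{F}. Our solutions have eight global Killing spinors for the standard variations.

\section{Comparison with the matrix model}\label{sec:matrix}

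For unmagnetised D7 branes, the lowest D$(-1)$/D7 strings are fermionic and couple to one complex matrix $\Phi$ \cite{Billo,Exotic}. With stacks at $u=u_j$, integrating them out gives
\begin{equation}
\prod_j\det(\Phi-u_j)^{n_j}\ \propto\ \ee^{-4\pi\,\mathrm{Tr}\,t(\Phi)},\qquad t(u)=t_0-\frac1{4\pi}\sum_jn_j\log(u-u_j).
\end{equation}
This $t(u)$ is the weak-coupling supergravity profile. On diagonal configurations the commutator terms exert no force, so the saddle-point equation is $t'(\Phi)=0$. Equivalently, $\mathrm{Tr}\,W(\Phi)=0$ for every $W=ft'$.

The flux of $WJ-h\,\dd W$ measures the sum of $W$ over the instanton positions. The bulk identity \eqref{sumrule} is therefore the same condition, now derived with full backreaction. A single stack has no saddle, while $m$ separated stacks have $m-1$, counted with multiplicity. This agreement concerns classical saddles only and does not establish a duality.

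\section{Conclusions and outlook}

The eight D$(-1)$/D7 supercharges reduce Euclidean IIB supergravity without three-forms to equation \eqref{master}. This equation shows that the AdS$_1$ vacuum cannot contain isolated instantons that preserve these supercharges. It also yields localised solutions at the critical points of $\tau_0$, whose only charges are those of 7-branes and instantons.

We have not described the interior of the excised balls, and we make no uniqueness claim, since different cutoffs may change the higher multipole moments of the cores. The exponent $2/15$ comes from our estimates. The exact solution \eqref{exact} suggests that the true classical core has radius of order $Q^{1/6}$.

It would be interesting to replace $\mathbb R^8$ by $\mathbb T^8$. On a slice $t'(u)=0$ the $uu$ Einstein equation reduces to $\Delta H=-\frac12|\Theta|^2$. In our solutions $H=\frac13t''\sum_AQ_A|x-x_A|^{-6}$ there. At a simple critical point on a torus, Gauss' law would then require $\Theta\neq0$. Five-form flux would return as a neutralising background, which may be a way to connect localised instantons with the throats of \cite{APV,CPV}.

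\appendix

\section{The general local solution}\label{app:class}

We continue the analytic fields to a complex neighbourhood. Choose a frame $\dd s^2=2e^+e^-+e^ie^i$ with $e^+\propto\dd t$. The eight Killing spinors are pointwise independent, so they span the bundle $\mathcal S=\ker\Gamma^+$ of chiral spinors. The connection in \eqref{kse} must preserve $\mathcal S$ and be flat on it.

\paragraph{Preserving $\mathcal S$.}
Self-duality gives $\slashed F_5\eta=0$, so $\slashed F_5\Gamma_M\eta=\frac{2}{4!}F_{MPQRS}\Gamma^{PQRS}\eta$. The terms of the connection that map out of $\mathcal S$ are proportional to $\omega_{M-i}\Gamma^-\Gamma^i$ and $F_{M-ijk}\Gamma^-\Gamma^{ijk}$. The $8+56$ matrices $\Gamma^i$ and $\Gamma^{ijk}$ are linearly independent as maps between the two $SO(8)$ chiralities. Hence
\[
\omega_{M-i}=0,\qquad F_{M-ijk}=0 .
\]
The first condition says $\nabla e^+=\alpha\otimes e^+$ for some one-form $\alpha$. The second removes $F_{-ijkl}$ and $F_{+-ijk}$, and by self-duality also $F_{ijklm}$. So $F_5=e^+\wedge\Theta$, with $\Theta$ self-dual for a suitable orientation. Since $\slashed F_5$ annihilates the ten-dimensional chirality of $\eta$, the $SO(8)$ chirality on which $\slashed\Theta$ acts non-trivially is that of $\mathcal S$.

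\paragraph{Flatness.}
On $\mathcal S$ the connection is
\begin{equation}\label{conn}
\dd+\tfrac12(\alpha+h\,\dd t)+\tfrac14\omega_{ij}\Gamma^{ij}+\tfrac{\ii}{8}\,e^+\slashed\Theta .
\end{equation}
The last three terms lie in the three summands of $\mathfrak{gl}(8)=\mathbf1\oplus\mathbf{28}\oplus\mathbf{35}$. The curvature has no term quadratic in $\Theta$, because $e^+\wedge e^+=0$. Flatness therefore means that $\alpha+h\,\dd t$ is closed, that $\omega_{ij}$ is flat, and that $e^+\slashed\Theta$ is covariantly closed.

A boost and a rotation set $\alpha=-h\,\dd t$ and $\omega_{ij}=0$. Then $\dd e^+=\alpha\wedge e^+=0$. So $e^+=\dd u$, $t=t(u)$ and $\Theta_{ijkl}=\Theta_{ijkl}(u)$.

\paragraph{Coordinates.}
The structure equation $\dd e^i=-\omega_{i+}\wedge\dd u$ shows that $e^i$ is closed on the surfaces of constant $u$. Thus $e^i=\dd x^i+b^i\dd u$. A null rotation removes $b^i$ without changing $e^+$, $\omega_{ij}$ or $\Theta_{ijkl}$.

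Now $\omega_{i+}\propto\dd u$, and also $\alpha\propto\dd u$, so $\dd e^-\wedge\dd u=0$. Hence $e^-=\dd v+\frac12H\dd u$. For this metric $\nabla\dd u=\frac12H_v\,\dd u\otimes\dd u$, and $\alpha=-h\,\dd t$ becomes $H_v=-2t'h$. Defining $Z=-H/(2t')$ gives \eqref{fields}.

\paragraph{Field equations.}
The non-zero Ricci components of $2\dd u\dd v+H\dd u^2+\dd x^i\dd x^i$ are
\[
R_{uv}=\tfrac12H_{vv},\qquad R_{ui}=\tfrac12H_{vi},\qquad R_{uu}=\tfrac12HH_{vv}-\tfrac12\Delta H .
\]
The corresponding right-hand sides of \eqref{einstein} are
\[
-t'h_v,\qquad -t'h_i,\qquad -2t'h_u-2t'^2h^2+\tfrac14|\Theta|^2,
\]
and all others vanish. The first two equations hold identically, and the third is $t'$ times \eqref{master}. Next, $(\partial t)^2=\Box t=0$ and $\dd F_5=0$ hold identically. Finally, \eqref{current} follows from \eqref{JA}.

This computation also proves the converse. For the fields \eqref{fields}, the connection \eqref{conn} is $\dd+\frac{\ii}{8}\dd u\,\slashed\Theta(u)$. It has eight parallel sections, which are constant when $\Theta=0$.

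\section{Existence of the global solution}\label{app:exist}

We Fourier transform in $x$, with momentum $\xi$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Norms on $S^2$ are computed in a fixed finite atlas, and $\|\cdot\|_r$ is the $L^r$ norm. In this atlas $N$ is bounded below. It is smooth except for logarithms at the 7-branes, so it lies in $L^r$ for all $r<\infty$. Constants implied by $\lesssim$ do not depend on $\xi$, $\rho$ or $Q$.

We use the Sobolev embeddings and the standard $L^r$ and Schauder estimates for $\bar\partial$. On $(1,0)$-forms on $S^2$, $\bar\partial$ is injective, so these estimates hold without lower-order terms.

\subsection{Function spaces}

Near a 7-brane put $e_0=\log|z|^2$ and $e_m=(\bz/z)^m$ for $m\ge1$. Let $X$ be the space of
\[
g=g_0+\vartheta\sum_{m\ge0}c_me_m,\qquad \|g\|_X=\|g_0\|_{C^{1/5}}+\sum(1+m)|c_m|<\infty,
\]
with one set of coefficients for each 7-brane stack. It has four properties.

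\begin{itemize}
\item[(a)] $|g|\lesssim N\|g\|_X$, and $N\in X$.

\item[(b)] $\|pg\|_X\lesssim\|p\|_{C^{1/4}}\|g\|_X$. Indeed $|e_m|\lesssim N$ and $|\nabla e_m|\lesssim(1+m)/|z|$. So $(p-p(0))\vartheta e_m$ has $C^{1/5}$ norm $\lesssim(1+m)\|p\|_{C^{1/4}}$.

\item[(c)] For a $(1,0)$-form, $\|\psi_z\|_X+\sup|\psi_z|\lesssim\|\psi_{\bz}\|_X$. To see this, note that $a_0=\bz(e_0-1)$ and $a_m=\bz e_m/(m+1)$ satisfy
\[
\partial_{\bz}a_m=e_m,\qquad\partial_za_0=e_1,\qquad\partial_za_m=-\tfrac{m}{m+1}\,e_{m+1}\quad(m\ge1).
\]
Subtract $\vartheta\sum c_ma_m$ from $\psi$ and apply the Schauder estimate to the remainder. No $e_0$ term appears in $\psi_z$, which is why it is bounded.

\item[(d)] $\langle\xi\rangle\|g\|_{8/3}\lesssim\|g\|_X+\langle\xi\rangle^{3/2}\|N^{-1/2}g\|_2$. Write
\[
|g|=(N^{-1/2}|g|)^{2/3}\,(|g|/N)^{1/3}\,N^{2/3}.
\]
Apply H\"older's inequality with exponents $3,\infty,24$, and then (a) and Young's inequality.
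\end{itemize}

On $S^2\times\mathbb R^8$ define
\begin{align*}
\|g\|_{\mathcal A}&=\int\dd^8\xi\,\Big(\|\hat g\|_{C^{1/5}}+\langle\xi\rangle^{3/2}\|\hat g\|_2\Big),\\
\|g\|_{\mathcal X}&=\int\dd^8\xi\,\Big(\|\hat g\|_{X}+\langle\xi\rangle^{3/2}\|N^{-1/2}\hat g\|_2\Big),\\
\|p\|_{\mathcal P}&=\int\dd^8\xi\,\Big(\|\hat p\|_{C^{1/4}}+\langle\xi\rangle^{3/2}\|N^{1/2}\hat p\|_2\Big).
\end{align*}
Then $\mathcal A\subset\mathcal X$, and multiplication by a cutoff that vanishes near the 7-branes maps $\mathcal X$ to $\mathcal A$.

Products become convolutions in $\xi$. We have $\langle\xi+\xi'\rangle^{3/2}\lesssim\langle\xi\rangle^{3/2}+\langle\xi'\rangle^{3/2}$ and
\[
\|N^{-1/2}pg\|_2\le\min\big(\|p\|_\infty\|N^{-1/2}g\|_2,\ \|N^{1/2}p\|_2\|g/N\|_\infty\big).
\]
Put the $L^2$ norm on the factor that carries the momentum weight. With (a) and (b) this gives
\begin{equation}\label{products}
\|gg'\|_{\mathcal A}\lesssim\|g\|_{\mathcal A}\|g'\|_{\mathcal A},\qquad\|pg\|_{\mathcal X}\lesssim\|p\|_{\mathcal P}\|g\|_{\mathcal X}.
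\end{equation}
Let $\mathcal B$ be the Banach space of pairs $(\psi,p)$ with $\psi,\psi_i\in\mathcal A$, with $\psi_z,\psi_{\bz}\in\mathcal X$, and with $p\in\mathcal P$.

\subsection{The linear problem}

Regard $\mathcal F\in\mathcal X$ and $G_i,s\in\mathcal A$ as given. We claim that the two equations in the first line of \eqref{system} have a solution, linear in these data, with
\begin{equation}\label{linear}
\|(\psi,p)\|_{\mathcal B}\lesssim\|\mathcal F\|_{\mathcal X}+\|G\|_{\mathcal A}+\|s\|_{\mathcal A}.
\end{equation}
We work at fixed $\xi$ and drop the hats. Let $D(\xi)$ be the integrand of the right-hand side of \eqref{linear}.

\paragraph{Step 1: energy estimate.}
Eliminate $p=(2\psi_{\bz}-\mathcal F)/N$. The remaining equation, tested on a $(1,0)$-form $\varphi$, is
\begin{equation}\label{weak}
\int\dd^2z\Big(\frac2N\psi_{\bz}\overline{\varphi_{\bz}}+|\xi|^2\psi\bar\varphi\Big)=\int\dd^2z\Big(\frac{\mathcal F}{N}\,\overline{\varphi_{\bz}}-(\ii\xi_iG_i+s)\bar\varphi\Big).
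\end{equation}
Each term is invariant under \eqref{trans}. Since $N^{1/2}\in L^6$,
\[
\|\psi\|_6\lesssim\|\psi\|_{W^{1,3/2}}\lesssim\|\psi_{\bz}\|_{3/2}\lesssim\|N^{-1/2}\psi_{\bz}\|_2 .
\]
The last norm thus defines a Hilbert space, which contains the smooth forms. The left-hand side of \eqref{weak} is coercive on it for every $\xi$, including $\xi=0$. The Lax--Milgram lemma gives a unique solution. Taking $\varphi=\psi$ yields
\begin{equation}\label{energy}
\langle\xi\rangle\|\psi\|_2+\|\psi\|_6+\|N^{-1/2}\psi_{\bz}\|_2+\|N^{1/2}p\|_2\lesssim\langle\xi\rangle^{-3/2}D .
\end{equation}
The same bound holds for $\|N^{-1/2}\psi_z\|_2$. This is because Calder\'on--Zygmund operators, such as $\partial_z\partial_{\bz}^{-1}$, are bounded on $L^2$ with any Muckenhoupt $A_2$ weight \cite{CF}, and $1/\max(1,-\log|z|)$ is such a weight.

\paragraph{Step 2: the function $p$.}
We have $\partial_zp=|\xi|^2\psi+\ii\xi_iG_i+s$ as distributions on all of $S^2$. By \eqref{energy},
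\[
|\xi|^2\|\psi\|_3\le|\xi|^2\|\psi\|_2^{1/2}\|\psi\|_6^{1/2}\lesssim D .
\]
By (d), $|\xi|\,\|G\|_{8/3}+\|s\|_{8/3}\lesssim D$. Hence $\|p\|_{C^{1/4}}\lesssim\|p\|_{W^{1,8/3}}\lesssim D$.

\paragraph{Step 3: the form $\psi$.}
From $2\psi_{\bz}=Np+\mathcal F$ and (a)--(c) we get $\|\psi_{\bz}\|_X+\|\psi_z\|_X\lesssim D$. Then (d) and \eqref{energy} give
\[
\langle\xi\rangle\|\psi\|_{C^{1/4}}\lesssim\langle\xi\rangle\|\psi_{\bz}\|_{8/3}\lesssim D .
\]

These bounds control every term in the $\mathcal B$ norm. The solution operator is continuous in $\xi$, by the resolvent identity. Integrating over $\xi$ proves \eqref{linear}.

\subsection{The sources}

Let $R$ be the distance to the nearest stack. Suppose $g$ vanishes for $R\lesssim\rho$ and, for some $\nu>0$,
\[
|\nabla_z^a\nabla_x^jg|\lesssim R^{-\nu-j}\min(1,R)^{-a}\qquad(a\le1,\ j\le10).
\]
Then $\|g\|_{\mathcal A}\lesssim\rho^{-\nu-1/2}$.

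To see this, split $g$ into dyadic pieces with $R\sim r$. For $r\le1$, rescale $z$ and $x$ by $r$. The two parts of the norm are then $O(r^{-\nu-1/5})$ and $O(r^{-\nu-3/2+1})$. Ten $x$-derivatives suffice for the $\xi$ integrals to converge. For $r\ge1$, rescale only $x$, which gives $O(r^{-\nu})$. Summing over $r$ proves the bound.

Near a critical point $t'=O(|z|)$, and $Y_z=O(QR^{-8})$. So $\zeta\kappa/Q$ and $\zeta t'zY_z/Q$ satisfy the hypothesis with $\nu=6$. Likewise $\zeta t'Y_z/Q$ has $\nu=7$, and $\zeta\kappa Y_z/Q^2$ has $\nu=14$. The function $s/Q$ has $\nu=6$ and vanishes in a fixed neighbourhood of the stacks. Set
\[
\delta=Q\rho^{-15/2}.
\]
For $\delta,\rho\le1$ we obtain
\begin{equation}\label{sources}
\|\zeta\mathcal F_0\|_{\mathcal A}+\|s\|_{\mathcal A}\lesssim\delta\rho+\delta^2\rho^{1/2},\qquad\|\zeta\mathcal F_1\|_{\mathcal A}\lesssim\delta\,\|(\psi,p)\|_{\mathcal B}.
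\end{equation}

\subsection{The iteration}

By \eqref{products}, $\vartheta_1(p\psi_z+\psi_i\psi_i)$ is a bounded quadratic map from $\mathcal B$ to $\mathcal X$. The terms $G_i$ and $(1-\vartheta_1)(2\psi_{\bz}-NP[\psi])$ are supported away from the 7-branes. They are power series in $\psi$ and its first derivatives, start at second order, and have smooth $x$-independent coefficients. The only infinite series is the geometric one for $1/v_z$. By \eqref{products} they converge in $\mathcal A$ on a fixed small ball of $\mathcal B$.

Let $T$ be the map that evaluates $(\mathcal F,G_i,s)$ on $(\psi,p)$ and then solves the linear problem. On a small ball of radius $\varepsilon$ in $\mathcal B$, \eqref{linear} and \eqref{sources} give
\[
\|T(\psi,p)\|_{\mathcal B}\le C_1(\delta\rho^{1/2}+\delta\varepsilon+\varepsilon^2),\qquad\mathrm{Lip}(T)\le C_1(\delta+\varepsilon),
\]
with $C_1\ge1$ independent of $Q$ and $\rho$. Fix $\delta=1/(4C_1)$, so that $\rho=(4C_1Q)^{2/15}$, and take $\varepsilon=\rho^{1/2}$. For small $Q$, $T$ maps the ball to itself and is a contraction. Its fixed point solves \eqref{system}, with
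\begin{equation}\label{final}
\|(\psi,p)\|_{\mathcal B}\le\rho^{1/2}=O(Q^{1/15}).
\end{equation}

The norm \eqref{final} bounds $\psi$, $\psi_i$, $\psi_z$ and $\psi_{\bz}/N$ pointwise. These tend to zero as $|x|\to\infty$, by the Riemann--Lebesgue lemma. Outside the balls, $\kappa$ and $Q_A(S_A^{-4}-R_A^{-8})$ are $O(Q\rho^{-6})=O(Q^{1/5})$. Substituting in \eqref{fields} gives the four properties listed in the main result. It also gives $v_z\neq0$ and $\mathrm{Re}\,h>0$, so the fields are non-degenerate.

Finally, away from the 7-branes and the balls, $\psi$ is a $C^1$ weak solution of the divergence-form equation obtained by setting \eqref{Epsi} to zero. Its coefficients are smooth, and its principal part is a small perturbation of $\Delta+2N^{-1}\partial_z\partial_{\bz}$. A $C^1$ weak solution of a smooth, strongly elliptic system in divergence form is smooth \cite{Morrey}. The field equations then hold where $t'\neq0$ by Appendix \ref{app:class}. They hold on the critical slices by continuity, since the fields are smooth there. This completes the proof.

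\end{document}
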